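# A short proof of the correctness of Algorithm CI-simplicial

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bermejo and García-Marco gave an algorithm that decides whether a simplicial toric ideal is a complete intersection without first computing its generators. We give a short, self-contained proof that it is correct, over every field and for every order of execution. Beyond the basic properties of toric ideals, the proof uses only Krull's height theorem.

## 1. Introduction

Let $k$ be a field and let $a_1,\dots,a_n\in\mathbb N^m$ be nonzero vectors spanning a space of dimension $r$. Grade $R=k[x_1,\dots,x_n]$ by $\deg x_i=a_i$. The *toric ideal* $I$ is the kernel of the map $R\to k[t_1,\dots,t_m]$, $x_i\mapsto t^{a_i}$. It is *simplicial* if the cone spanned by the $a_i$ has exactly $r$ extreme rays, or equivalently is spanned by linearly independent vectors. It is a *complete intersection* if it is generated by $\operatorname{ht} I$ elements.

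### Previous work

Complete intersection toric ideals were characterized as iterated gluings by Delorme [4] for $r=1$, by Rosales and García-Sánchez [11] in the simplicial case, and by Fischer, Morris and Shapiro [6] in general. Bermejo, García-Marco and Salazar-González [2], building on [3], gave a recognition algorithm for $r=1$.

Bermejo and García-Marco extended it to all simplicial toric ideals. Their main theorem [1, Theorem 4.3] says that this Algorithm CI-simplicial is correct. The theorem asserts more than the existence of a gluing decomposition, because the algorithm makes greedy choices and never backtracks.

The proof in [1] is the only one I know of. It uses:

- a reduction $\mathcal A\mapsto\mathcal A_{red}$ (statements 2.1–2.4 there);
- properties of critical binomials (3.1);
- a theorem that replacing two suitable vectors by their gcd preserves complete intersections (3.2), proved with the Fischer–Shapiro criterion [7] and a lemma on dominating matrices and their minors (3.5);
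- a lemma lifting relations through one such replacement (3.7);
- a dichotomy for simplicial ideals (4.1).

It concludes with Rosales's gluing theorem [10] and an induction that compares simultaneous runs of the algorithm on two inputs.

### What is new

The contribution of this paper is a simpler proof. For the hard direction we stay inside the single ideal $I$ and follow a single run. The first loop of the algorithm merges indices into blocks, and we control it with one counting invariant:

> $I$ has a minimal binomial generating set in which, for each block $V$, at least $|V|-1$ members involve only the variables of $V$.

By Krull's theorem, the remaining generators cannot form a cycle through the blocks (Lemma 2). This shows at once that every degree computed in the first loop is the degree of a generator of $I$ (Lemma 3). It also gives the ordering of the blocks that handles the second loop.

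Thus we need no contraction theorem, lifting lemma, reduction $\mathcal A_{red}$, dominating matrices or minors. We use none of the decomposition theorems of [4, 6, 11]. As a small extra, the input need not be assumed simplicial, because the algorithm detects this too.

### Credit for ideas

Lemma 1 is Rosales's gluing lemma [10], and we include its proof. Lemma 2 is a version for blocks of the height argument behind the dominating condition of [7]; see [9, Theorem 3.6] and [1, Proposition 4.1]. The lattice fact behind equation (1) is well known [5]. The substitution in Lemma 4 is the usual device for critical binomials, as in [1, Lemma 3.7]. For $r=1$, the successive merging of blocks goes back to [4] and [3].

### Standard facts

A *binomial* will mean a difference of two distinct monomials of the same degree. Both monomials are then nonconstant. We use the following facts.

- The ideal $I$ is prime, contains no variable, is generated by the binomials, and has height $h=n-r$ [12, Lemmas 4.1 and 4.2]. By the graded Nakayama lemma, it is a complete intersection if and only if it is generated by $h$ binomials.
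- *Krull's height theorem* [8, Theorem 13.5]: in a Noetherian ring, a prime minimal over an ideal with $s$ generators has height at most $s$.

## 2. The algorithm and the theorem

Vectors are compared componentwise, and $[n]=\{1,\dots,n\}$. For $X\subseteq[n]$ put
$$S_X=\sum_{i\in X}\mathbb Na_i,\qquad L_X=\sum_{i\in X}\mathbb Za_i,\qquad I_X=I\cap k[x_i:i\in X].$$
Empty sums are $\{0\}$. A *block* is a set $V\subseteq[n]$ such that $L_V$ has rank one. Then $L_V=\mathbb Zg_V$, where $g_V\in\mathbb N^m$ is the componentwise gcd of the $a_i$ with $i\in V$.

Let $P$ be a family of disjoint blocks with union $U$. For $V\in P$ put
$$T_P(V)=\sum_{W\in P,\;W\ne V}\mathbb Ng_W,\qquad\text{so that}\qquad S_{U\setminus V}\subseteq T_P(V).$$
Define two elements of $\mathbb Ng_V$:

- $c_P(V)$ is the least nonzero element of $L_V\cap T_P(V)$, or $0$ if there is none;
- $e_P(V)$ is the nonnegative generator, possibly $0$, of the group $L_V\cap L_{U\setminus V}$.

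**Algorithm CI-simplicial.** Start with the partition $P$ of $[n]$ into singletons, and store $d_V:=c_P(V)$ for each $V\in P$. Throughout, $U$ is the union of the current family $P$.

1. While there are distinct $V,W\in P$ with $d_V=d_W\neq0$, choose such a pair.
   - If $d_V\notin S_V\cap S_W$, return **False**.
   - Otherwise replace $V$ and $W$ by the block $V\cup W$, and store $d_{V\cup W}:=c_P(V\cup W)$ for the new $P$. The other stored values are not recomputed.
2. While some $V\in P$ has $e_P(V)\in T_P(V)$, choose such a block.
   - If $e_P(V)\notin S_V\cap S_{U\setminus V}$, return **False**.
   - Otherwise delete $V$ from $P$.
3. Return **True** if $P$ is empty, and **False** otherwise.

Each completed iteration decreases $|P|$, so the algorithm terminates.

This is the algorithm of [1, Table 2], under the following dictionary.

| In [1] | Here |
|---|---|
| the set $V_i$ and its vector $a_i$ | $V$ and $g_V$ |
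| $m_ia_i$ | $d_V$ |
| $a_i$ is outside the cone of the others, so $m_i$ is undefined | $d_V=0$ |
| $B_ia_i$ | $e_P(V)$ |
| $a_i$ is outside the span of the others, and is deleted | $e_P(V)=0$, so both memberships in Step 2 hold |

The sweeps of the **repeat** loop in [1] are one way of making the choices in Step 2. We read the sets $G$ and $\mathcal B$ of [1] as indexed families. The line of Table 2 defining $m_{n+k}$ has the misprint $\mathbb NG$ for $\mathbb N(G\setminus\{a_{n+k}\})$; the latter is what the proof and Example 4.4 of [1] use.

**Theorem.** *For every field $k$ and every sequence of choices, the algorithm returns True if and only if $I$ is simplicial and a complete intersection. In particular, it decides whether a simplicial toric ideal is a complete intersection. When it returns True, the membership tests it has passed yield a minimal generating set of $I$.*

For $z\in\mathbb Z^n$ and $X\subseteq[n]$, write $\deg z=\sum_i z_ia_i$ and $\deg_Xz=\sum_{i\in X}z_ia_i$. We say that $X$ *meets* $z$ if it meets the support of $z$.

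## 3. If the answer is True

**Lemma 1 (gluing).** *Let $X,Y\subseteq[n]$ be disjoint, and suppose that $L_X\cap L_Y=\mathbb Zd$ with $d\in S_X\cap S_Y$, where $d=0$ is allowed. Choose $p,q\in\mathbb N^n$ of degree $d$, supported in $X$ and $Y$ respectively. Then $I_{X\cup Y}$ is generated by $I_X$, $I_Y$ and $x^p-x^q$. If $I_X$ and $I_Y$ are complete intersections, so is $I_{X\cup Y}$.*

*Proof.* Take a binomial $x^\alpha x^\beta-x^{\alpha'}x^{\beta'}$, with $\alpha,\alpha'$ supported in $X$ and $\beta,\beta'$ in $Y$. Then
$$\deg\alpha-\deg\alpha'=\deg\beta'-\deg\beta=\lambda d$$
for some integer $\lambda$, and by symmetry we may take $\lambda\ge0$. Modulo the proposed generators,
$$x^\alpha x^\beta\equiv x^{\alpha'}x^{\lambda p}x^\beta\equiv x^{\alpha'}x^{\lambda q}x^\beta\equiv x^{\alpha'}x^{\beta'}.$$
This proves the first claim. The second follows because $\operatorname{ht}I_{X\cup Y}=\operatorname{ht}I_X+\operatorname{ht}I_Y+\operatorname{rank}\mathbb Zd$, and $x^p-x^q=0$ when $d=0$. ∎

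Suppose the algorithm returns True. Consider a merge of $V$ and $W$ in Step 1, named so that $W$ was present when $d_V$ was computed. The positive generator $\ell$ of $L_V\cap L_W$ lies in $L_V\cap\mathbb Ng_W$, so $d_V\le\ell$ by the definition of $d_V$. Since $d_V=d_W$ is a positive multiple of $\ell$, we get $d_V=\ell$. The test was passed, so Lemma 1 applies to $V$ and $W$. Starting from $I_{\{i\}}=0$, we see that $I_V$ is a complete intersection for every block $V$ that occurs.

Now start from the empty set and restore the deleted blocks in reverse order. The test passed at each deletion is exactly the hypothesis of Lemma 1 for $V$ and $U\setminus V$. Hence $I$ is a complete intersection. The nonzero polynomials $x^p-x^q$ from all these applications of Lemma 1 are $h$ in number and generate $I$.

Finally, each restored $g_V$ lies outside the span of the vectors already restored if $e_P(V)=0$, and inside their cone otherwise. So at every stage the cone is spanned by linearly independent vectors, and $I$ is simplicial.

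## 4. Generators that fit a partition

In this section $I$ is a complete intersection, $F$ is a set of $h$ binomials generating $I$, and $P$ is a partition of $[n]$ into blocks. We write $f=x^{p_f}-x^{q_f}$ for $f\in F$. We are free to replace $f$ by $-f$, which swaps $p_f$ and $q_f$.

Call $f\in F$ *external* if it lies in no $I_V$ with $V\in P$. Say that $F$ *fits* $P$ if
$$|F\cap I_V|\ge|V|-1\qquad\text{for every }V\in P.$$
In that case $F$ has at most $h-(n-|P|)=|P|-r$ external members.

A *relation* is a family of vectors $y_W\in L_W$, for $W\in P$, with sum zero. For every relation there are integers $\lambda_f$ such that
$$y_W=\sum_{f\text{ external}}\lambda_f\,(\deg_Wp_f-\deg_Wq_f)\qquad\text{for all }W\in P.\tag{1}$$

To see this, choose $z\in\mathbb Z^n$ with $\deg_Wz=y_W$ for all $W$, and write $z=z^+-z^-$ with $z^\pm\in\mathbb N^n$. Let $\Lambda$ be the group generated by all the $p_f-q_f$. The natural map from $R$ to the group algebra $k[\mathbb Z^n/\Lambda]$ kills $F$, so it kills $x^{z^+}-x^{z^-}\in I$. Thus $z\in\Lambda$. Now apply $\deg_W$, which vanishes on $p_f-q_f$ whenever $f$ is not external.

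**Lemma 2 (no cycles).** *Suppose $F$ fits $P$, and let $E$ be a nonempty set of external members of $F$, with any choice of signs. Then there is $f\in E$ such that no block meeting $p_f$ meets any $q_{f'}$ with $f'\in E$, including $f'=f$.*

*Proof.* Otherwise, for each $f\in E$ there are $\sigma(f)\in E$ and a block $W_f\in P$ meeting both $p_f$ and $q_{\sigma(f)}$. Let $C\subseteq E$ be a cycle of the map $\sigma$, and put $X=\bigcup_{f\in C}W_f$. This is a union of $s$ blocks, where $1\le s\le|C|$.

The ideal $M=(x_i:i\in X)$ contains both monomials of each member of $C$. Since $F$ fits $P$, it also contains at least $|X|-s$ members of $F$ that are not external. So $M$ contains at least $|X|$ members of $F$, and the proper ideal $I+M$ is generated by at most $h$ elements. But every prime containing $I+M$ strictly contains the prime $I$ of height $h$. This contradicts Krull's theorem. ∎

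**Lemma 3.** *Suppose $F$ fits $P$, and let $V\in P$. If $c_P(V)\ne0$, then up to sign $F$ contains a binomial $x^p-x^q$ of degree $c_P(V)$, with $p$ supported in $V$ and $q$ supported outside $V$.*

*Consequently $c_P(V)$ is the least nonzero element of $S_V\cap S_{[n]\setminus V}$, or $0$ if there is none. In particular, it does not depend on the other blocks of $P$.*

*Proof.* Let $c=c_P(V)\ne0$. Since $c\in T_P(V)$, there is a relation with $y_V=c$ and $y_W\le0$ for $W\ne V$. Write it as in (1), changing signs in $F$ so that all $\lambda_f\ge0$. Apply Lemma 2 to the nonempty set of external members with positive coefficient, and let $f$ be the member it gives.

If a block $W$ meets $p_f$, then it does not meet $q_f$, and nothing is subtracted in the sum (1) for $y_W$. So $y_W\ge\deg_Wp_f\ne0$, which forces $W=V$. Hence $p_f$ is supported in $V$, $q_f$ is supported outside $V$, and $\deg f\le c$. Now $\deg f$ is a nonzero element of
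$$S_V\cap S_{[n]\setminus V}\subseteq L_V\cap T_P(V),$$
so $\deg f=c$ by the minimality of $c$. The same inclusion gives the second assertion, including the case $c_P(V)=0$. ∎

**Lemma 4 (exchange).** *Suppose $F$ fits $P$, and $c_P(V)=c_P(W)=d\ne0$ for distinct $V,W\in P$. Then some set of $h$ binomials generating $I$ fits the partition obtained by merging $V$ and $W$.*

*Proof.* By Lemma 3 there is a binomial $b=x^u-x^v$ of degree $d$, with $u$ supported in $V$ and $v$ in $W$. Write $b=\sum_{f\in F}\rho_ff$, where each $\rho_f$ is zero or homogeneous of degree $d-\deg f$.

Substitute $1$ for the variables of $V$ and $0$ for the others. This sends $b$ to $1$, so some $f$ with $\rho_f\ne0$ is not sent to $0$. Up to sign, $p_f$ is then supported in $V$ and $q_f$ is not. In particular $f$ is external. The vector
$$w=\deg p_f-\deg_Vq_f=\deg_{[n]\setminus V}q_f$$
is a nonzero element of $L_V\cap T_P(V)$. Therefore $d\le w\le\deg f\le d$, and $\rho_f$ is a nonzero scalar.

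So replacing $f$ by $b$ gives another generating set of $h$ binomials. At least $(|V|-1)+(|W|-1)+1$ of them lie in $I_{V\cup W}$, and the other blocks lose nothing. ∎

## 5. If $I$ is a simplicial complete intersection

We follow an arbitrary run and show that it returns True.

### Step 1 never returns False

We claim that every partition reached in Step 1 has a fitting generating set. Any generating set of $h$ binomials fits the partition into singletons.

Suppose the claim holds for all partitions reached so far. By the second assertion of Lemma 3, each stored $d_V$ equals the current $c_P(V)$ and lies in $S_V$. So any chosen pair passes the test, and Lemma 4 proves the claim for the next partition.

### Ordering the blocks

Let $P_0$ be the partition at the end of Step 1, let $N=|P_0|$, and let $F$ fit $P_0$.

Each of the $r$ extreme rays contains some $a_i$, so we can choose a block on each. For any other block $V$, the vector $g_V$ is a nonnegative rational combination of the $r$ chosen vectors $g_W$. Hence $d_V\ne0$ for at least $N-r$ blocks.

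For each block with $d_V\ne0$, Lemma 3 gives an external member $f_V=x^{p_V}-x^{q_V}$ of $F$ of degree $d_V$, with $p_V$ supported in $V$. These degrees are distinct, because Step 1 has ended. Since $F$ has at most $N-r$ external members, *the $f_V$ are all of them*.

Apply Lemma 2 to the set of the $f_V$, if it is nonempty. It gives an $f_V$ such that $V$ meets no $q_W$. Place $V$ last, remove $f_V$ from the set, and repeat. Place the blocks with $d_V=0$ first. This orders the blocks as $V_1,\dots,V_N$ so that each $q_V$ is supported in blocks preceding $V$.

Put $d_j=d_{V_j}$ and $X_j=V_1\cup\dots\cup V_{j-1}$. We claim that
$$d_j\in S_{V_j}\cap S_{X_j}\qquad\text{and}\qquad L_{V_j}\cap L_{X_j}=\mathbb Zd_j.\tag{2}$$

The first statement holds by construction, and it gives one inclusion in the second. For the other, let $y\in L_{V_j}\cap L_{X_j}$. There is a relation with $y_{V_j}=y$ and $y_{V_l}=0$ for $l>j$. Equation (1) now reads
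$$y_{V_l}=\lambda_ld_l-\sum_{i>l}\lambda_i\deg_{V_l}q_{V_i},$$
where we set $\lambda_i=0$ and $q_{V_i}=0$ when $d_i=0$. Descending from $l=N$ gives $\lambda_l=0$ for all $l>j$. So $y=\lambda_jd_j$, which proves (2).

### Step 2 deletes every block

During Step 2, let $U_j\subseteq X_j$ be the union of the surviving blocks that precede $V_j$. We show that the following statement remains true:
$$d_j\in S_{U_j}\qquad\text{for every surviving block }V_j.\tag{3}$$
It holds at the start by (2). Suppose it holds when the algorithm chooses $V_j$, and put $e=e_P(V_j)$, so that $e\in T_P(V_j)$.

*The test is passed.* By (3), $d_j\in L_{V_j}\cap L_{U\setminus V_j}=\mathbb Ze$. If $e=0$, then $d_j=0$. Otherwise $e$ is a nonzero element of $L_{V_j}\cap T_{P_0}(V_j)$, so $0\ne d_j\le e$. In both cases $e=d_j$, which lies in $S_{V_j}\cap S_{U\setminus V_j}$ by (2) and (3).

*Deleting $V_j$ preserves (3).* Only the surviving blocks $V_l$ with $l>j$ are affected. By (3), write $d_l=s+s'$ with $s\in S_{V_j}$ and $s'\in S_{U_l\setminus V_j}$. Then
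$$s=d_l-s'\in L_{V_j}\cap L_{U\setminus V_j}=\mathbb Zd_j.$$
Since $s\ge0$, we have $s\in\mathbb Nd_j\subseteq S_{U_j}\subseteq S_{U_l\setminus V_j}$. Hence $d_l\in S_{U_l\setminus V_j}$, as required.

*The loop cannot stop while $P$ is nonempty.* Let $V_j$ be the last surviving block, so that $U\setminus V_j=U_j\subseteq X_j$. By (3) and (2),
$$\mathbb Zd_j\subseteq L_{V_j}\cap L_{U_j}\subseteq\mathbb Zd_j.$$
Thus $e_P(V_j)=d_j\in S_{U_j}\subseteq T_P(V_j)$, and $V_j$ can be chosen.

Therefore Step 2 ends with $P$ empty, and the algorithm returns True. Together with Section 3, this proves the Theorem. ∎
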